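\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\C}P}
\newcommand{\T}{{\mathcal T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\e}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Int}{\operatorname{Int}}

\title[Collapsing of complete intersections]
{\large Local circle actions and collapsing of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

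\begin{abstract}
Paternain and Petean asked whether every closed simply connected manifold of dimension at least five collapses with sectional curvature bounded below. We give an affirmative answer for smooth complete intersections of odd complex dimension, whatever their degrees, and for Fano and Calabi--Yau complete intersections. In both cases we construct a $\T$-structure in the sense of Cheeger and Gromov. In the first case it consists of only two local circle actions, and comes from a degeneration whose two Milnor fibers cancel each other. In the second case it comes from cutting off the defining equations, and the ambient space may be any projective toric manifold.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{\large Introduction}

The purpose of this article is to prove the theorem below. Theorems~\ref{odd} and~\ref{toric} contain sharper forms of its two cases.

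\medskip
\noindent
{\bf Main Theorem}\quad
{\em Let $X\subset \CP^n$ be a smooth complete intersection of complex dimension $m\geq 2$. If $m$ is odd, or if $X$ is not of general type, then $X$ admits a $\T$-structure. In particular, $X$ carries Riemannian metrics of sectional curvature $\geq -1$ and arbitrarily small volume.}
\medskip

A $\T$-structure is a system of local torus actions which commute where they overlap. It is a special kind of $\F$-structure, a notion due to Cheeger and Gromov \cite{CG}. Paternain and Petean \cite{PP1} showed that a closed manifold with an $\F$-structure collapses with curvature bounded below, even if the actions have fixed points. They constructed $\T$-structures on elliptic surfaces and on closed simply connected $5$-manifolds, and raised the possibility that every closed simply connected manifold of dimension at least five has an $\F$-structure. Whether all such manifolds collapse with curvature bounded below is Question~1 of \cite{PP2}.

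The corresponding question for scalar curvature was answered affirmatively by Petean \cite{Pe}, and Sung \cite{Su} extended this to certain combinations of scalar and sectional curvature. For sectional curvature itself, \cite{PP2} provides a collapsing manifold in each spin cobordism class, and $\F$-structures on several Kummer-type manifolds, including a Calabi--Yau threefold.

Complete intersections are a natural test of the question. In complex dimension two, those of general type do not collapse, by the work of LeBrun \cite{Le}. In complex dimension three, Dessai and Wiemeler \cite{DW} proved that only $\CP^3$ and the quadric have a non-trivial smooth circle action. We show that in every odd complex dimension $m\geq 3$, two local circle actions suffice for all degrees. The reason is the following topological statement.

\medskip
\noindent
{\bf Theorem} (Cancellation of Handlebodies, Theorem~\ref{cancel})\quad
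{\em Suppose that a closed simply connected $2m$-manifold, $m\geq 3$, has a circle action outside two oppositely oriented copies of a handlebody with handles of index $m$. If the actions on the two boundaries agree, and are free apart from finitely many orbits, then the manifold has a $\T$-structure.}
\medskip

To apply it, we degenerate $X$ to a variety with a circle action and at most two singular points. An anti-holomorphic involution exchanges the two Milnor fibers, and it reverses the orientation exactly when $m$ is odd.

The second case of the Main Theorem does not depend on parity, and it holds in a more general setting.

\medskip
\noindent
{\bf Theorem} (Toric Complete Intersections, Theorem~\ref{toric})\quad
{\em Let $L_1,\dots,L_r$ be globally generated line bundles on a projective toric manifold, defined by reduced invariant divisors no two of which have a common component. Then a smooth complete intersection of $L_1,\dots,L_r$ of positive dimension has a $\T$-structure.}
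\medskip

This includes the Calabi--Yau complete intersections of Batyrev and Borisov \cite{BB} whose ambient space is smooth. In the proof we insert bump functions of the absolute values of the coordinates into the equations. Cut-offs of this kind appear in the work of Mikhalkin \cite{Mi} and Abouzaid \cite{Ab} on tropical hypersurfaces. Kasuya, Kodama, Mitsumatsu and Mori \cite[\S 2.3]{KKMM} applied them to $x^p+y^q+z^r+axyz$ in order to obtain Lagrangian torus fibrations on Milnor fibers. The transversality statement which we need is proved here.

We do not settle the question of Paternain and Petean in general. Among complete intersections, we leave open those of general type and even dimension $m\geq 4$. For these we only obtain a $\T$-structure on $X\#\overline{X}$.

In \S 1 we collect the definitions and the known results which are used later. The odd-dimensional case is treated in \S 2 and the toric case in \S 3. In \S 4 we give consequences and discuss the remaining case.

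\section{\large $\T$-structures, Milnor fibers and toric manifolds}

All manifolds and actions are smooth. A \emph{smooth complete intersection} of line bundles $L_1,\dots,L_r$ on a projective manifold is the zero set of a holomorphic section of $\bigoplus L_j$ which is transverse to the zero section. Such sections form a Zariski open, hence connected, subset of a complex vector space. Therefore the diffeomorphism type of the zero set depends only on the line bundles.

\subsection{$\T$-structures and collapsing}

We use the definition in \cite[\S 2]{PP2}.

\begin{definition}[$\T$-structure]
A $\T$-structure on a closed manifold $M$ is a finite open cover $\{U_i\}$ together with an action of a non-trivial torus on each $U_i$, with finite kernel, such that $U_i\cap U_j$ is invariant under the $i$-th and the $j$-th actions and these commute on it.
\end{definition}

In all the structures below the tori are circles, and each circle acts non-trivially on every component of its domain.

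Let $\Vol_K(M)$ be the infimum of the volumes of the metrics on $M$ with sectional curvature $\geq -1$. The manifold $M$ \emph{collapses with curvature bounded below} if $\Vol_K(M)=0$.

\begin{theorem}[Paternain--Petean {\cite[Theorems A and B]{PP1}}]\label{PP}
If a closed manifold $M$ has an $\F$-structure, in particular a $\T$-structure, then $\Vol_K(M)=0$. Moreover, $M$ has metrics of volume one whose geodesic flows have arbitrarily small topological entropy.
\end{theorem}

\subsection{Milnor fibers of complete intersection singularities}

By a \emph{handlebody} of dimension $2m$ we mean a manifold obtained from $D^{2m}$ by attaching finitely many disjoint handles of index $m$, possibly none.

Let $f_\tau\colon\C^{m+r}\to\C^r$ be polynomial maps depending holomorphically on $\tau$. Suppose that $f_0(0)=0$, that $df_0$ is surjective along $f_0^{-1}(0)\setminus\{0\}$, and that $0$ is a regular value of $f_\tau$ for small $\tau\neq0$. Take a small closed ball $B$ centered at the origin, and then a sufficiently small $\tau\neq 0$. The manifold $F=f_\tau^{-1}(0)\cap B$ is the \emph{Milnor fiber}. The sphere $\partial B$ is transverse to $f_0^{-1}(0)$, and $\partial F$ is diffeomorphic to the \emph{link} $f_0^{-1}(0)\cap\partial B$.

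\begin{theorem}[Hamm, Smale]\label{Hamm}
If $m\geq3$, the Milnor fiber $F$ is a handlebody.
\end{theorem}

Indeed, $F$ is $(m-1)$-connected and $\partial F$ is $(m-2)$-connected by \cite{Ha}; see also \cite[Chapter 5]{Lo}. For $m\geq 3$, a compact $2m$-manifold with non-empty boundary and these two properties is a handlebody by \cite[Theorem 1.2]{Sm}.

\subsection{Toric manifolds}\label{toricprelim}

Let $P$ be a smooth projective toric variety of dimension $n$, with invariant prime divisors $D_1,\dots,D_N$. We recall its description as a quotient, for which see \cite[Chapters 5 and 12]{CLS}.

There is a subtorus $K\subset T^N$ of dimension $N-n$, with Lie algebra $\mathfrak k$, which acts on $\C^N$ with weights $w_1,\dots,w_N\in\mathfrak k^*$. The moment map
\[
\mu(x)=\sum_{i=1}^N|x_i|^2w_i
\]
has a compact level set $\Sigma$ on which $K$ acts freely, and $P=\Sigma/K$. The complex structure comes from the identification of $P$ with the quotient of the open set $K_\C\cdot\Sigma$ by the complexification $K_\C$. The divisor $D_i$ is given by $x_i=0$. For $I\subset\{1,\dots,N\}$, the holomorphic sections of $\mathcal O(\sum_{i\in I}D_i)$ are the polynomials which transform under $K$ by the same character as $\prod_{i\in I}x_i$.

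For $x\in\Sigma$ we put
\[
A(x)=\{i\mid x_i\neq0\},\qquad E(x)=T_x\Sigma\cap\C^{A(x)},
\]
where $\C^A$ is the span of the coordinate vectors $e_i$, $i\in A$. As the action is free, the weights $w_i$, $i\in A(x)$, span $\mathfrak k^*$. Hence $d\mu_x$ maps $\C^{A(x)}$ onto $\mathfrak k^*$, and
\begin{equation}\label{split}
\C^{A(x)}=E(x)\oplus\sqrt{-1}\,\mathfrak k\cdot x .
\end{equation}
The surjectivity persists at nearby points, which gives the following.

\begin{lemma}\label{correction}
Let $x^\nu\to x$ in $\Sigma$, and let $v^\nu\in\C^N$ converge to a vector of $T_x\Sigma$. Then, for large $\nu$, there are $u^\nu\in\C^{A(x)}$ with $u^\nu\to0$ and $v^\nu+u^\nu\in T_{x^\nu}\Sigma$.
\end{lemma}

\begin{proof}
The maps $d\mu_{x^\nu}\colon\C^{A(x)}\to\mathfrak k^*$ have uniformly bounded right inverses for large $\nu$. Apply them to $-d\mu_{x^\nu}(v^\nu)$, which tends to zero.
\end{proof}

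\section{\large Construction in odd dimensions}

This section is devoted to the following theorem.

\begin{theorem}\label{odd}
Every smooth complete intersection $X\subset\CP^n$ of odd complex dimension $m\geq3$ has a $\T$-structure which consists of two open sets, each with a circle action.
\end{theorem}

The first two subsections are purely topological. The equations of $X$ enter in the third.

\subsection{Surgery transverse to a circle action}

The next lemma follows the method by which Paternain and Petean treat connected sums and surgeries in \cite[\S 5]{PP1}. We include the proof, since we need arbitrary framings.

\begin{lemma}\label{surgery}
Let $Z$ be a closed connected $2m$-manifold with a non-trivial circle action, and let $Z^*$ be the union of the free orbits. Let $S\subset Z^*$ be a finite disjoint union of framed embedded spheres, of dimensions between $1$ and $m-1$. Then the manifold obtained from $Z$ by surgery along $S$ has a $\T$-structure which consists of two open sets with circle actions.
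\end{lemma}

\begin{proof}
Let $\pi\colon Z^*\to Q$ be the quotient map. It is a principal circle bundle over a manifold of dimension $2m-1=2(m-1)+1$. By Whitney's theorem, $\pi|_S$ can be $C^\infty$-approximated by embeddings. We lift such an approximation by parallel transport along short geodesics of $Q$. The lift is $C^1$-close to the inclusion of $S$, hence isotopic to it. So we may assume that $\pi|_S$ is an embedding.

Consider a component $S^k$ of $S$. Its codimension $c=2m-k$ satisfies $c\geq k+2\geq3$. The generator $\xi$ of the action is nowhere tangent to $S^k$. Through the given framing it defines a map $S^k\to S^{c-1}$, which is null-homotopic because $k<c-1$. By the covering homotopy property of $SO(c)\to S^{c-1}$, the framing is homotopic to one whose first vector is $\xi$. The other $c-1$ vectors project to a framing of $\pi(S^k)$ in $Q$.

The sphere $S^k$ is a section of $\pi$ over $\pi(S^k)$, and this section extends over a tubular neighborhood. Thus we obtain an invariant open set
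\[
S^k\times S^1\times\R^{c-1}\subset Z^*,\qquad S^1=\R/2\pi\Z,
\]
with coordinates $(u,\theta,v)$, in which the circle translates $\theta$. The sphere is $\{\theta=0,\ v=0\}$ and its framing is homotopic to the product framing. We choose these open sets disjoint for the different components of $S$.

Put
\[
\Delta=\{(\theta,v)\mid\theta^2+|v|^2\leq 1/4\}\subset S^1\times\R^{c-1}.
\]
The surgery replaces $S^k\times\Delta$ by $D^{k+1}\times\partial\Delta$. Since $c-1\geq2$, a second circle acts by rotating the first two coordinates of $v$. It commutes with the first circle and acts linearly on $\Delta$. Hence it extends over $D^{k+1}\times\partial\Delta$, acting on the second factor.

Let $U_1$ be the complement in $Z$ of all the sets $\{|v|\leq1\}$, with the original action. It is not affected by the surgery. Let $U_2$ be the union of the sets $\{|v|<2\}$ after the surgery, with the second action. These two open sets cover the new manifold. Their intersection is the union of the sets $S^k\times S^1\times\{1<|v|<2\}$. It is invariant under both actions, and they commute on it.
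\end{proof}

\subsection{Cancellation of two handlebodies}

\begin{theorem}[Cancellation of Handlebodies]\label{cancel}
Let $M$ be a closed simply connected manifold of dimension $2m\geq6$, and let $F$ be a handlebody of the same dimension. Let $j_\pm\colon F\to M$ be embeddings with disjoint images which induce opposite orientations on $F$. Suppose that the circle acts on
\[
M^\circ=M\setminus\big(j_+(\Int F)\cup j_-(\Int F)\big)
\]
in such a way that
\begin{enumerate}
\item the map $j_-\circ j_+^{-1}\colon j_+(\partial F)\to j_-(\partial F)$ is equivariant;
\item all but finitely many orbits in $\partial M^\circ$ are free.
\end{enumerate}
Then $M$ has a $\T$-structure which consists of two open sets with circle actions.
\end{theorem}

\begin{proof}
Put $L=\partial F$. It is connected, and therefore so is $M^\circ$. By (1), the two embeddings induce the same circle action on $L$. We attach $L\times[-1,1]$ to $M^\circ$, using $j_\pm$ on $L\times\{\pm1\}$. With equivariant collars this gives a closed connected manifold
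\[
Z=M^\circ\cup\big(L\times[-1,1]\big)
\]
with a circle action. We show that $M$ is obtained from $Z$ by a surgery as in Lemma~\ref{surgery}.

Let $D\subset\Int F$ be a slightly shrunken $0$-handle, and put $C=F\setminus\Int D$. Turning the handles upside down, we see that $C$ is obtained from $L\times[-1,0]$ by attaching $m$-handles along disjoint framed spheres
\[
S_1,\dots,S_l\subset L\times\{0\},\qquad S_i\cong S^{m-1}.
\]
By (2), the non-free orbits in $L$ form a finite union of circles and points. Since $(m-1)+1<2m-1$, we may assume that the $S_i$ avoid them.

Let $M'$ be obtained from $M$ by removing $j_\pm(\Int D)$ and identifying $j_+(x)$ with $j_-(x)$ for $x\in\partial D$. We describe $M'$ in two ways.

First, $M'$ is the union of $M^\circ$ and the double $C\cup_{\partial D}C$. Attaching a handle along $S_i$ is the same as removing a half tube $S_i\times D^{m+1}_-$ from $L\times[-1,0]$ and gluing in $D^m\times S^m_-$ along $S_i\times S^m_-$. Here $D^{m+1}_-$ is a half ball and $S^m_-$ is the hemisphere in its boundary. In the double, $S_i\times D^{m+1}$ is therefore replaced by $D^m\times S^m$. Thus $M'$ is the result of surgery on $Z$ along $S_1,\dots,S_l$. Away from the tubes, the sphere $\partial D\subset M'$ coincides with $L\times\{0\}$.

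Secondly, the embeddings $j_\pm|_D$ induce opposite orientations. By the disk theorem,
\[
M'\cong M\#(S^1\times S^{2m-1}),
\]
where $\partial D$ corresponds to a sphere $\{\ast\}\times S^{2m-1}$. As $M$ is simply connected, the intersection number with $\partial D$ is an isomorphism $\pi_1(M')\to\Z$.

Now take a point $z\in L$ with trivial stabilizer outside the tubes. By the principal orbit theorem, the free orbits form a connected open subset of $M^\circ$. Join $j_+(z)$ to $j_-(z)$ by an embedded arc in this subset. Together with $\{z\}\times[-1,1]$, the arc gives an embedded circle $\gamma\subset Z$, which lies in the free part and misses the tubes. Regarded in $M'$, it crosses $\partial D$ transversely at one point. Hence it is homotopic to a circle $S^1\times\{\ast\}$ in the second summand, and isotopic to it because $2m\geq4$. For a suitable framing, surgery on $M'$ along $\gamma$ therefore gives $M\#S^{2m}=M$.

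We have shown that $M$ is the result of surgery on $Z$ along the disjoint framed spheres $S_1,\dots,S_l,\gamma$. They lie in the free part and have dimension $m-1$ or $1$. Lemma~\ref{surgery} completes the proof.
\end{proof}

\subsection{A degeneration with two conjugate singular points}\label{degeneration}

Let $X$ have degrees $d_1,\dots,d_r$, so that $n=m+r$. We may assume $r\geq 1$, as $\CP^m$ is a hyperplane in $\CP^{m+1}$. We write the homogeneous coordinates as $[x_0:x_1:y]$ with $y=(y_1,\dots,y_{n-1})$, and put
\[
p_0=[1:0:0],\qquad p_1=[0:1:0].
\]
Define a circle action and an anti-holomorphic involution on $\CP^n$ by
\[
t\cdot[x_0:x_1:y]=[tx_0:t^{-1}x_1:y],\qquad
\iota[x_0:x_1:y]=[\bar x_1:\bar x_0:\bar y].
\]
They commute, because $\bar t=t^{-1}$. The involution exchanges $p_0$ and $p_1$.

Let $g_j(w,y)$ be a weighted homogeneous polynomial of degree $d_j$, where $w$ has weight $2$ and each $y_i$ has weight $1$. We set
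\[
f_j=g_j(x_0x_1,y),\qquad V=\{f_1=\dots=f_r=0\}\subset\CP^n.
\]
The variety $V$ contains $p_0$ and $p_1$ and is invariant under the circle. If the $g_j$ have real coefficients, it is also invariant under $\iota$.

\begin{lemma}\label{twopoints}
The $g_j$ can be chosen with real coefficients so that $f=(f_1,\dots,f_r)$ vanishes transversely along $V\setminus\{p_0,p_1\}$.
\end{lemma}

\begin{proof}
Real coefficients are Zariski dense among complex ones. So it suffices to prove transversality for a general complex choice.

On $\{y\neq0\}$ it follows from Bertini's theorem, since the $j$-th linear system contains all the $y_i^{d_j}$ and has no base point there. It remains to consider the points with $y=0$ and $x_0x_1\neq0$. If some $d_j$ is even, then $g_j$ contains the monomial $w^{d_j/2}$, and none of these points lies on $V$. If all the $d_j$ are odd, then at such a point
\[
df_j=(x_0x_1)^{(d_j-1)/2}\,\ell_j(dy),
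\]
where $\ell_j(y)$ is the coefficient of $w^{(d_j-1)/2}$ in $g_j$. The $\ell_j$ are $r$ general linear forms in $n-1\geq r$ variables, so they are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Fix $f$ as in Lemma~\ref{twopoints}. Consider the tuples $f'$ of forms of degrees $d_1,\dots,d_r$ which satisfy
\begin{equation}\label{real}
f'(\bar x_1,\bar x_0,\bar y)=\overline{f'(x_0,x_1,y)}.
\end{equation}
They constitute a real form of the complex vector space of all tuples, and are thus Zariski dense in it. Choose one which defines a smooth complete intersection, and let $X_\tau$ be the zero set of $(1-\tau)f+\tau f'$. For all but finitely many $\tau\in\C$ it is a smooth complete intersection, hence diffeomorphic to $X$. Since $f$ also satisfies \eqref{real}, $X_\tau$ is invariant under $\iota$ for real $\tau$.

Take a small ball
\[
B=\{|x_1|^2+|y|^2\leq\delta^2|x_0|^2\},\qquad 0<\delta<1,
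\]
around $p_0$. It is invariant under the circle and disjoint from $\iota(B)$. Let $W$ be the complement of the interiors of $B$ and $\iota(B)$. If $\delta$ is small, $V$ is transverse to $\partial W$. If then $\tau_0>0$ is small enough, $M=X_{\tau_0}$ is diffeomorphic to $X$, and $F=M\cap B$ is a Milnor fiber of $(V,p_0)$. By Theorem~\ref{Hamm}, $F$ is a handlebody.

For small $\tau_0$, the projection
\[
\{(p,\tau)\in W\times[0,\tau_0]\mid p\in X_\tau\}\longrightarrow[0,\tau_0]
\]
is a proper submersion, and so is its restriction to the part over $\partial W$. We lift $\partial/\partial\tau$ to a vector field tangent to that part, and average the lift over $\iota$. Its flow gives a diffeomorphism $V\cap W\to M\cap W$ which commutes with $\iota$. By this diffeomorphism we transport the circle action to $M^\circ=M\cap W$.

Let $j_+\colon F\to M$ be the inclusion and put $j_-=\iota\circ j_+$. An anti-holomorphic map multiplies the orientation of a complex $m$-manifold by $(-1)^m$. Since $m$ is odd, $j_+$ and $j_-$ induce opposite orientations. Condition (1) of Theorem~\ref{cancel} holds because $\iota$ commutes with the action on $M^\circ$. In the chart $x_0=1$ the circle acts by
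\[
(x_1,y)\longmapsto(t^{-2}x_1,t^{-1}y).
\]
On $\partial B$ this action is free except on the single orbit $\{y=0\}$, which gives condition (2). Finally, $M$ is simply connected by the Lefschetz hyperplane theorem. Hence Theorem~\ref{cancel} applies.
\end{proof}

\section{\large Construction for Fano and Calabi--Yau manifolds}

We return to the notation of \S\ref{toricprelim}.

\begin{theorem}\label{toric}
Let $P$ be a smooth projective toric variety of dimension $n$. Let $I_1,\dots,I_r$, $r<n$, be disjoint non-empty subsets of $\{1,\dots,N\}$ such that the line bundles $L_j=\mathcal O(\sum_{i\in I_j}D_i)$ are globally generated. Then every smooth complete intersection $X$ of $L_1,\dots,L_r$ admits a $\T$-structure.
\end{theorem}

We shall move $X$ by an isotopy to a submanifold of $P$ which is locally invariant under circles in $T^N$. These circles commute automatically.

\subsection{The cut-off equations}

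Put $q_j=\prod_{i\in I_j}x_i$, and let $g_j$ be a general section of $L_j$. For $J\subset\{1,\dots,r\}$ we write $g_J=(g_j)_{j\in J}$. By Bertini's theorem, the restriction of every $g_J$ to every orbit of the complex torus in $P$ is transverse to zero. Thus, if $x\in\Sigma$ and $g_J(x)=0$, then $dg_J$ maps $\C^{A(x)}$ onto $\C^J$. It vanishes on the tangent space of the $K_\C$-orbit of $x$. By \eqref{split},
\begin{equation}\label{bertini}
(dg_J)_x\colon E(x)\to\C^J\ \text{ is surjective whenever }g_J(x)=0.
\end{equation}

Take smooth functions $\beta,\chi\colon[0,\infty)\to[0,1]$ with
\begin{align*}
&\beta=1\ \text{on }[0,1],&&\beta=0\ \text{on }[2,\infty),\\
&\chi=0\ \text{on }[0,3],&&\chi=1\ \text{on }[4,\infty).
\end{align*}
By a \emph{pair} we mean a two-element subset of one of the $I_j$. For $\rho>0$ and $s\in[0,1]$, we define a map $\Phi_s\colon\C^N\to\C^N$ and functions $\psi_j$ by
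\begin{align*}
\Phi_s(x)_i&=\big(1-s+s\,\chi(|x_i|/\rho)\big)\,x_i,\\
\psi_j(x)&=1-\prod_{\{k,l\}\subset I_j}\Big(1-\beta(|x_k|/\rho)\,\beta(|x_l|/\rho)\Big),
\end{align*}
where the product runs over the pairs in $I_j$. The map $\Phi_1$ replaces each coordinate of absolute value at most $3\rho$ by zero. The function $\psi_j$ equals $1$ where $|x_k|,|x_l|\leq\rho$ for some pair in $I_j$. It vanishes unless $|x_k|,|x_l|<2\rho$ for some pair in $I_j$.

For $\e>0$ we put
\begin{equation}\label{cutoff}
G_{j,s}=(1-s+s\psi_j)\cdot(g_j\circ\Phi_s),\qquad h_{j,s}=q_j-\e\,G_{j,s},
\end{equation}
and $h_s=(h_{1,s},\dots,h_{r,s})\colon\Sigma\to\C^r$. The map $\Phi_s$ is $T^N$-equivariant and the $\psi_j$ are $T^N$-invariant. So $h_{j,s}$ is a smooth section of $L_j$, and it is holomorphic for $s=0$.

\subsection{Transversality}

We first choose $\rho$ and then $\e$.

\begin{lemma}\label{rho}
Let $\rho$ be sufficiently small. If $x\in\Sigma$ and $g_J(\Phi_s(x))=0$ for some $s$ and $J$, then $d(g_J\circ\Phi_s)_x$ maps $E(x)$ onto $\C^J$.
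\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(\rho_\nu,s_\nu,x^\nu)$ with a fixed $J$, with $\rho_\nu\to0$, and with $x^\nu\to x\in\Sigma$. Write $\Phi^\nu$ for the corresponding maps. They move each coordinate by at most $4\rho_\nu$, so $\Phi^\nu(x^\nu)\to x$ and $g_J(x)=0$.

For large $\nu$ we have $|x_i^\nu|>4\rho_\nu$ for all $i\in A(x)$. Then $A(x)\subset A(x^\nu)$, and $d\Phi^\nu$ at $x^\nu$ is the identity on $\C^{A(x)}$. By Lemma~\ref{correction}, each $v\in E(x)$ is a limit of vectors $v^\nu\in T_{x^\nu}\Sigma\cap\C^{A(x)}\subset E(x^\nu)$. For these,
\[
d(g_J\circ\Phi^\nu)_{x^\nu}(v^\nu)=(dg_J)_{\Phi^\nu(x^\nu)}(v^\nu)\longrightarrow(dg_J)_x(v).
\]
By \eqref{bertini} the limits span $\C^J$. Hence the differential is surjective on $E(x^\nu)$ for large $\nu$, a contradiction.
\end{proof}

We fix $\rho$ as in Lemma~\ref{rho}. As $\Sigma$ is compact, we may also assume that
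\begin{equation}\label{span}
\text{for every }x\in\Sigma,\text{ the weights }w_i\text{ with }|x_i|\geq3\rho\text{ span }\mathfrak k^*.
\end{equation}

\begin{lemma}\label{epsilon}
If $\e$ is sufficiently small, then $0$ is a regular value of $h_s\colon\Sigma\to\C^r$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\e_\nu\to0$, $s_\nu\to s$, and zeros $x^\nu\to x$ of the corresponding maps $h^\nu=(h^\nu_1,\dots,h^\nu_r)$ at which the differential is not surjective. We have
\begin{equation}\label{onzero}
q_j(x^\nu)=\e_\nu\,G_{j,s_\nu}(x^\nu),
\end{equation}
and so $q_j(x)=0$ for all $j$. Put $A=A(x)$. Each $I_j\setminus A$ is non-empty, and we choose an element $i(j)$ of it. We divide the indices $j$ into three classes:
\begin{align*}
J_1&=\{j\mid \#(I_j\setminus A)=1\},\\
J_2&=\{j\mid \#(I_j\setminus A)\geq2,\ G_{j,s}(x)=0\},\\
J_3&=\{j\mid \#(I_j\setminus A)\geq2,\ G_{j,s}(x)\neq0\}.
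\end{align*}
Let $\lambda^\nu_j\colon\C^N\to\C$ be the differential at $x^\nu$ of $h^\nu_j$ if $j\in J_1$, and that of $h^\nu_j/\e_\nu$ otherwise. By assumption, the real linear map $\lambda^\nu=(\lambda_j^\nu)$ is not surjective on $T_{x^\nu}\Sigma$.

For $v\in\C^A$, equation \eqref{onzero} gives
\begin{equation}\label{dq}
(dq_j)_{x^\nu}(v)=\e_\nu\,G_{j,s_\nu}(x^\nu)\sum_{i\in I_j\cap A}\frac{v_i}{x_i^\nu}.
\end{equation}
Hence the restrictions of $\lambda^\nu$ to $\C^A$ converge. In particular, the corrections of Lemma~\ref{correction} do not change the limit of $\lambda^\nu(v^\nu)$. We now compute this limit for three kinds of sequences $v^\nu$, each converging to a vector of $T_x\Sigma$. Recall that the sets $I_j$ are disjoint.

\smallskip
(a) Let $v^\nu=\zeta e_{i(j)}$ with $j\in J_1$ and $\zeta\in\C$. Then $dq_k(v^\nu)=0$ for $k\neq j$, so all the components of $\lambda^\nu(v^\nu)$ converge. The $j$-th tends to $\zeta\prod_{i\in I_j\cap A}x_i$, a non-zero multiple of $\zeta$. Those with index in $J_1\setminus\{j\}$ tend to zero.

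\smallskip
(b) Let $v^\nu=v\in E(x)$. By \eqref{dq}, the components with index in $J_1$ tend to zero, and the component with index $k\in J_2$ tends to $-(dG_{k,s})_x(v)$. For $k\in J_2$ we have $\psi_k=1$ near $x$, so that $G_{k,s}=g_k\circ\Phi_s$ there. By Lemma~\ref{rho}, the $J_2$-components of the limit take every value in $\C^{J_2}$ as $v$ varies.

\smallskip
(c) Let $v^\nu=\zeta x^\nu_{i(j)}e_{i(j)}$ with $j\in J_3$ and $\zeta\in\C$. Then $v^\nu\to0$, $dq_j(v^\nu)=\zeta q_j(x^\nu)$, and $dq_k(v^\nu)=0$ for $k\neq j$. By \eqref{onzero}, the $j$-th component tends to $\zeta G_{j,s}(x)$, a non-zero multiple of $\zeta$. All the other components tend to zero.

\smallskip
With respect to $\C^r=\C^{J_1}\oplus\C^{J_2}\oplus\C^{J_3}$, these limits form a block triangular system with surjective diagonal blocks. So they span $\C^r$ over $\R$. Consequently $\lambda^\nu$ is surjective on $T_{x^\nu}\Sigma$ for large $\nu$, a contradiction.
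\end{proof}

\subsection{The local circle actions}

\begin{proof}[Proof of Theorem~\ref{toric}]
Fix $\e$ as in Lemma~\ref{epsilon} and put $X_s=h_s^{-1}(0)/K$. This is a smooth family of closed submanifolds of $P$, and $X_0$ is a smooth complete intersection of $L_1,\dots,L_r$. Hence $X_1$ is diffeomorphic to $X$.

We cover $X_1$ by the open sets
\begin{align*}
U_{kl}&=\{[x]\in X_1\mid |x_k|<3\rho,\ |x_l|<3\rho\},\qquad\{k,l\}\text{ a pair},\ k<l,\\
U_0&=\{[x]\in X_1\mid \max(|x_k|,|x_l|)>2\rho\text{ for every pair }\{k,l\}\}.
\end{align*}
The inequalities which define them are invariant under $T^N$.

Where the inequalities for $U_0$ hold, all the $\psi_j$ vanish and $X_1$ is given by $q_1=\dots=q_r=0$. So the whole torus $T^N$ preserves $U_0$. We choose a circle in $T^N$ with finitely many fixed points in $P$. Since $\dim X>0$, it acts non-trivially on each component of $U_0$.

On $U_{kl}$ we use the circle
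\[
(x_k,x_l)\longmapsto(tx_k,t^{-1}x_l),
\]
which leaves the other coordinates unchanged. It preserves every $q_j$ and every $\psi_j$. Where $|x_k|,|x_l|<3\rho$, the map $\Phi_1$ does not depend on $x_k$ and $x_l$. Thus $h_1$ is invariant there, and the circle acts on $U_{kl}$.

We check that this action is non-trivial on each component. Suppose that $[x]\in U_{kl}$ is a fixed point. Then the generator of the circle agrees at $x$ with the vector field of some $\kappa\in\mathfrak k$. This $\kappa$ is annihilated by all the $w_i$ with $|x_i|\geq3\rho$, so $\kappa=0$ by \eqref{span}. It follows that $x_k=x_l=0$. At such a point $d\mu$, the $dq_j$ and the $dG_{j,1}$ all vanish on $\C e_k$. Hence $\C e_k$ injects into $T_{[x]}X_1$, and the circle acts on it with weight one. Therefore no component is fixed.

Each of these circles preserves its own open set and the inequalities which define the others. So all the intersections are invariant. The actions commute on them, being restrictions of the action of $T^N$ on $P$. This is the required $\T$-structure.
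\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $m$ is odd, we apply Theorem~\ref{odd}. The canonical bundle of $X$ is $\mathcal O(\sum d_j-n-1)$. So if $X$ is not of general type, then $\sum d_j\leq n+1$. In this case we choose disjoint sets $I_j$ of $d_j$ homogeneous coordinates, and apply Theorem~\ref{toric} to $P=\CP^n$. The statement about metrics follows from Theorem~\ref{PP}.
\end{proof}

\section{\large Consequences and the remaining case}

\subsection{Complete intersections which collapse}

\begin{corollary}
Let $X\subset\CP^n$ be a smooth complete intersection whose complex dimension is odd or equal to two. The following conditions are equivalent.
\begin{enumerate}
\item $X$ admits a $\T$-structure.
\item $\Vol_K(X)=0$.
\item $X$ is neither a curve of genus at least two nor a surface of general type.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{PP} shows that (1) implies (2). Curves of genus at least two have $\Vol_K>0$ by the Gauss--Bonnet theorem. Surfaces of general type have negative Yamabe invariant \cite{Le}, so a lower bound on the scalar curvature already bounds their volume from below. Thus (2) implies (3). Finally, (3) implies (1) by Theorems~\ref{odd} and~\ref{toric}.
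\end{proof}

\begin{example}
A smooth hypersurface of degree $d\geq5$ in $\CP^3$ does not collapse with curvature bounded below. It is a hyperplane section of a smooth threefold in $\CP^4$, and this threefold does collapse. By \cite{DW}, the threefold has no non-trivial circle action. Hence the number two in Theorem~\ref{odd} cannot be lowered.
\end{example}

\begin{example}
Let $X\subset\CP^{m+1}$ be a smooth hypersurface of degree $m+2$, with $m$ even. It is spin and $\hat A(X)=\chi(\mathcal O_X)=2$. By the theorem of Atiyah and Hirzebruch \cite{AH}, a closed connected spin manifold with a non-trivial circle action has $\hat A=0$. So $X$ has no such action, although it has a $\T$-structure. For $m=2$ this recovers the result of \cite{PP1} on the K3 surface.
\end{example}

\subsection{Even dimensions and general type}

We write $\overline X$ for $X$ with the opposite orientation.

\begin{proposition}
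For every smooth complete intersection $X\subset\CP^n$ of complex dimension $m\geq3$, the manifold $X\#\overline X$ admits a $\T$-structure.
\end{proposition}

\begin{proof}
Let $V$ be defined by general equations of the given degrees which do not involve $x_0$. It is a cone, smooth away from its vertex $p_0$. The circle which multiplies $x_0$ acts on $V$, freely on the link of $p_0$, and it fixes $V\cap\{x_0=0\}$. We smooth $V$ as in \S\ref{degeneration}, now without the involution. This gives a handlebody $F\subset X$ and a circle action on $X\setminus\Int F$ which is free on the boundary and has a fixed point in the interior. Remove from $X$ an invariant open ball around that point and take the double. The result is $X\#\overline X$, and the two copies of $F$ in it satisfy the hypotheses of Theorem~\ref{cancel}.
\end{proof}

\begin{remark}
Theorem~\ref{cancel} alone cannot give a $\T$-structure on every even-dimensional $X$. In its proof, $M$ is oriented cobordant to a manifold $Z$ with a non-trivial circle action. Since $L$ is simply connected, $Z$ is spin whenever $M$ is, and then $\hat A(M)=0$ by \cite{AH}. On the other hand, if $m$ is even and the canonical bundle of $X$ is $\mathcal O(2k)$ with $k\geq0$, then
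\[
\hat A(X)=\chi(\mathcal O_X(k))=2\dim H^0(X,\mathcal O_X(k))>0.
\]
The construction of \S 3 deals with $k=0$. We do not know whether $\Vol_K(X)=0$ for complete intersections of general type and even dimension $m\geq4$.
\end{remark}

\end{document}
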